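\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\trim}{trim}

\title{Tight Robust Coresets for Clustering in Every $\ell_p$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the size of coresets for $k$-medians with $m$ outliers in $\ell_p$, for every fixed $1\le p<\infty$. With $q=\max\{p,2\}$, the optimal size over all dimensions is, up to polylogarithmic factors,
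\[
m+k\eps^{-q}+k\eps^{-2}\min\Big\{\eps^{1-q},\ k^{\frac{q-1}{q+1}}+(m\eps^2)^{\frac{q-1}{2q-1}}\Big\}.
\]
For $p\neq2$ this is new even without outliers. It shows that $\ell_1$ is exactly as compressible as Euclidean space, and it gives dimension-free coresets for $p>2$, where reductions to Hilbert space are unavailable. A tight bound is also obtained for $k$-means when $p\ge2$. The proof replaces dimension reduction by a principle for product spaces: an $\ell_p$-sum of doubling or minor-free metrics has coresets whose size does not depend on the number of factors. The same principle shows that an Orlicz norm admits dimension-free coresets if and only if it satisfies the $\Delta_2$ condition. All upper bounds come from one halving algorithm that only queries distances.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a finite dataset in a metric space $(M,\dist)$, and fix $z\ge1$. In robust $(k,z)$-clustering with $m$ outliers \cite{CKMN01}, one looks for a set $C\subseteq M$ of at most $k$ centers minimizing
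\[
\cost^{(m)}(X,C):=\min_{O\subseteq X,\ |O|\le m}\ \sum_{x\in X\setminus O}\dist(x,C)^z .
\]
The cases $z=1$ and $z=2$ are $k$-medians and $k$-means, and $m=0$ is the vanilla problem. A coreset is a weighted subset of $X$ that preserves this objective up to a factor $1\pm\eps$ for every $C$.

Optimal coreset sizes are known in two kinds of spaces. The first kind has small VC or doubling dimension $d$. Here Huang, Jiang, Li and Wu \cite{HJLW26} obtained robust $k$-medians coresets of size $O(m)+\tilde O(kd\eps^{-2})$,\footnote{We write $\tilde O(s)$ for $s\log^{O(1)}s$, and $A\lesssim B$ for $A=O(B)$. Constants may depend on $p$, $q$ and $z$.} extending the vanilla bounds of \cite{CSS21,CDRSS25}. The second kind is Euclidean space, where the size need not depend on the dimension at all. The vanilla size for $k$-medians is $\tilde\Theta(\min\{k^{4/3}\eps^{-2},k\eps^{-3}\})$ \cite{CLSS22,CLSSS22,HLW24,HHLX26}. After progress in \cite{HJLW23,JL25,HJLW26}, the robust size was recently determined by P.~Huang, Li and Wu \cite{HLW26}.

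Much less is known about other high-dimensional spaces. The Euclidean analyses rest on Hilbert space tools such as terminal embeddings \cite{NN19}. For $1\le p<2$ one can embed the $(p/2)$-th power of the $\ell_p$ metric into Hilbert space, as noted in \cite{HV20}, but this changes $z$. For example, $k$-medians in $\ell_1$ then inherits the larger $k$-means bound $\tilde O(\min\{k^{3/2}\eps^{-2},k\eps^{-4}\})$. For $p>2$ no such embedding exists \cite{JR06}, and we are not aware of any dimension-free bound in the literature, with or without outliers. This raises the following question.

\begin{quote}
\emph{Which high-dimensional spaces admit coresets of dimension-free size, and how large must these coresets be?}
\end{quote}

We answer the second part for all $\ell_p$ spaces and the first part for all Orlicz norms. The proofs show that the coordinate structure of these spaces is enough to remove the dimension. Being close to Euclidean is not.

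\subsection{Our results}

Table~\ref{tab} summarizes the results. As in \cite{HJLW26}, the algorithm starts from a rough reference solution (Section~\ref{sec:pre}) and a constant-time distance oracle. It then runs in $O(k|X|)$ time and succeeds with probability at least $0.9$.

\begin{theorem}[$\ell_p$ spaces]\label{thm:lp}
Fix $1\le p<\infty$ and $1\le z\le\min\{p,2\}$. Let $q=\max\{p,2\}$ and
\[
\rho=\min\Big\{\eps^{-1},\ \max\big\{k^{\frac1{q+z}},\,(m\eps^2)^{\frac1{2q+z-2}}\big\}\Big\},
\qquad Q=k\eps^{-q}+k\eps^{-2}\rho^{\,q+z-2}.
\]
\begin{enumerate}[label=(\roman*),nosep]
\item Every dataset in $\ell_p$, of any dimension, has an $(\eps,m)$-robust coreset of size $O(m)+\tilde O(Q)$.
\item For all $k\ge1$, $m\ge0$ and $\eps\le\eps_0(p,z)$, there is a dataset in a finite-dimensional $\ell_p$ space whose $(\eps,m)$-robust coresets all have size $\Omega(m+Q/\log^4(1/\eps))$.
\end{enumerate}
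\end{theorem}

The case $p=2$ is due to \cite{HLW26}, and their lower bound transfers to $p<2$ by embedding. The new statements are the upper bound for all $p\neq2$ and the lower bound for $p>2$. The case $p=1$ also covers subsets of $\ell_1$, such as the Hamming and Kendall tau metrics.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Setting & Prior results & Our results\\ \hline
$\ell_1$, $m=0$ & $\tilde O(\min\{k^{3/2}\eps^{-2},k\eps^{-4}\})$, via \cite{CLSSS22} & $\tilde\Theta(\min\{k^{4/3}\eps^{-2},k\eps^{-3}\})$\\ \hline
$\ell_p^N$, $p>2$, $m=0$ & $\tilde O(kN\eps^{-2})$ \cite{CSS21} & $\tilde\Theta(k\eps^{-p}+\min\{k^{\frac{2p}{p+1}}\eps^{-2},k\eps^{-p-1}\})$\\ \hline
$\ell_p$, $p<2$ & Euclidean bound for $z=2/p$ \cite{HLW26} & $\Theta(m)+\tilde\Theta(Q)$\\ \hline
$\ell_p^N$, $p>2$ & $O(m)+\tilde O(kN\eps^{-2})$ \cite{HJLW26} & $\Theta(m)+\tilde\Theta(Q)$\\ \hline
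\end{tabular}
\caption{Coreset sizes for $k$-medians. Our bounds refer to the worst case over the dimension $N$.}
\label{tab}
\end{table}

The dimension-free behavior extends well beyond $\ell_p$. An \emph{Orlicz function} is a convex $G:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It has \emph{growth} $q$ if $G(su)\le s^qG(u)$ for all $s\ge1$ and $u\ge0$. The \emph{$G$-sum} of finitely many metric spaces $(M_l,\dist_l)$ is their product with the metric
\[
\dist(x,y)=\inf\Big\{\lambda>0:\ \sum_l G\big(\dist_l(x_l,y_l)/\lambda\big)\le1\Big\}.
\]
The choice $G(u)=u^p$ gives the $\ell_p$-sum. Taking every factor to be $\R$ gives the Orlicz norm of $G$.

\begin{theorem}[Sums of metric spaces]\label{thm:sum}
Fix $z\ge1$ and $q\ge2$, and let $G$ have growth $q$. Let $M$ be the $G$-sum of any number of factors, each of which has doubling dimension at most $d$ or is the metric of a $K_d$-minor-free graph. Then every dataset in $M$ has an $(\eps,m)$-robust coreset of size $O(m)+\tilde O(kd\eps^{-q-z})$.
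\end{theorem}

For example, trajectories in a planar road network, compared by summing their distances over time, have robust $k$-medians coresets of size $O(m)+\tilde O(k\eps^{-3})$ regardless of their length. For $z\le2$, Theorem~\ref{thm:lp} shows that the exponent $q+z$ cannot be lowered while keeping the size linear in $k$. Our last result delimits the phenomenon.

\begin{theorem}[Limits of dimension-free coresets]\label{thm:limits}
The Orlicz norms of $G$ admit coresets of dimension-free size for all $k$ and $\eps$ if and only if $\limsup_{u\to0}G(2u)/G(u)<\infty$ (the $\Delta_2$ condition). Such coresets do not exist for Schatten-$p$ norms with $p\neq2$. For any $\eta>0$, they do not exist for the class of norms within a factor $1+\eta$ of Euclidean.
\end{theorem}

For $z>\min\{p,2\}$ we obtain only the upper bound of Theorem~\ref{thm:sum}, and the exact size in $\ell_p$ for $p\ne2$ remains open. As in \cite{HJLW26,HLW26}, our lower bounds concern weighted subsets of the input.

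\subsection{Other related work}

\paragraph{Chaining for coresets.} Chaining entered coreset analysis in \cite{CLSS22}. The trade-off between the number of clusters met by a center and the variance of the estimator was developed in \cite{CLSSS22,HLW24,BCPSS24}, and we use it too. Dual formulations have been used for outliers in \cite{HLW26} and for capacities in \cite{PSSW26}.

\paragraph{Scale-sensitive dimensions.} We pass from Rademacher averages to $\ell_\infty$ covers through shattering, as in \cite{ABCH97,FR19}. A qualitative relative of our product principle is Ben Yaacov's theorem that averaging preserves the Vapnik--Chervonenkis property of function classes \cite{BY09}.

\subsection{Paper organization}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:overview} outlines the ideas. Section~\ref{sec:alg} gives the algorithm and states the main lemmata, from which Section~\ref{sec:main} derives the upper bounds. The lemmata are proved in Sections~\ref{sec:round} and~\ref{sec:entropy}. Section~\ref{sec:lb} contains the lower bounds.

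\section{Preliminaries}\label{sec:pre}

\paragraph{Robust costs.} For weights $w\ge0$, a function $\phi\ge0$ and a real $t\ge0$, let $\trim_t(w,\phi)$ be the minimum of $\sum_x(w(x)-o(x))\phi(x)$ over $0\le o\le w$ with $\sum_xo(x)\le t$. Put $\cost^{(t)}(w,C)=\trim_t(w,\dist(\cdot,C)^z)$ and $\cost=\cost^{(0)}$. An unweighted set has unit weights.

\begin{definition}[Robust coresets \cite{HJLW26}]
A weighted subset $S$ of $X$ is an \emph{$(\eps,m)$-robust coreset} if $\cost^{(t)}(S,C)\in(1\pm\eps)\cost^{(t)}(X,C)$ for all $t\in\{0,\dots,m\}$ and all $C\subseteq M$ with $1\le|C|\le k$.
\end{definition}

An optimal removal deletes the largest values of $\phi$. If $\tau^*$ is the largest retained value (or $0$ if there is none), then
\begin{equation}\label{eq:dual}
\trim_t(w,\phi)=\max_{\tau\ge0}\Big\{\sum_xw(x)\min\{\phi(x),\tau\}-t\tau\Big\},
\end{equation}
and the maximum is attained at $\tau^*$. The expression in braces is concave in $\tau$ and vanishes at $0$. Hence its value at $\alpha\tau^*$ is at least $\alpha\trim_t(w,\phi)$ for $\alpha\in[0,1]$.

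\paragraph{Reference solution.} This consists of a set $A$ of $O(k)$ \emph{anchors} and a set $O\subseteq X$ of $O(m)$ points such that $\cost(X\setminus O,A)\lesssim\min_{|C|\le k}\cost^{(m)}(X,C)$. One can be computed in polynomial time \cite{FKRS18}; see \cite{BVX19,HJLW26} for faster options. In the upper bounds we increase $k$ by a constant factor so that $|A|\le k$. Assigning points to their nearest anchors $a_i$ splits $X\setminus O$ into clusters $X_i$.

\paragraph{Covers and shattering.} An \emph{$\eta$-cover} of a family of vectors is a set that approximates each of them within $\eta$ in every coordinate. A set $\Pi$ is \emph{$\eta$-shattered} by a class $\mathcal H$ if there are levels $s_\pi$ with the following property: for every $\sigma\in\{\pm1\}^\Pi$, some $h\in\mathcal H$ has $\sigma_\pi(h(\pi)-s_\pi)\ge\eta$ for all $\pi\in\Pi$. For uniformly random signs this implies $\E\sup_h\sum_\pi\sigma_\pi h(\pi)\ge\eta|\Pi|$.

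\begin{fact}[{\cite[Lemma 3.5]{ABCH97}}]\label{fact:abch}
Let $\mathcal H$ be a class of $[-1,1]$-valued functions on $N\ge2$ points, and let $0<\eta\le1$. If no $D$ points are $\eta$-shattered, then $\mathcal H$ has a $4\eta$-cover of size $\exp(O(D\log^2(N/\eta)))$.
\end{fact}

\begin{fact}\label{fact:tail}
Let $s\ge2$ and $s'=s/(s-1)$. For random signs $\sigma$, a vector $v$ and an integer $J\ge1$, we have $\Pr[\langle\sigma,v\rangle>3J^{1/s}\|v\|_{s'}]\le e^{-J}$.
\end{fact}
\begin{proof}
The $J$ largest entries contribute at most $J^{1/s}\|v\|_{s'}$. The others have Euclidean norm at most $J^{1/2-1/s'}\|v\|_{s'}$, and Hoeffding's inequality applies to them.
\end{proof}

The next fact is all that we need about the factors in Theorem~\ref{thm:sum}.

\begin{fact}\label{fact:factor}
Consider a space of doubling dimension at most $d$, or a $K_d$-minor-free graph metric, where $d\ge1$. Fix $N\ge2$, at most $N$ points $x$, and a ball $B(o,T)$. Then the vectors $(\dist(x,c))_x$ for $c\in B(o,T)$ have a $(T/N)$-cover of size $N^{O(d)}$.
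\end{fact}
\begin{proof}
In the doubling case, take a net of the ball. In the graph case, it suffices to know the outcomes of $O(N)$ comparisons $\dist(x,c)\le s$ for each $x$. For each comparison, attach to $x$ a pendant edge of length $\Lambda-s$, with $\Lambda$ large. The outcomes are then the trace of $B(c,\Lambda)$ on the new vertices. Balls in $K_d$-minor-free graphs have VC dimension less than $d$ \cite{BT15}, so Sauer's lemma gives the bound.
\end{proof}

\section{Technical overview}\label{sec:overview}

We discuss $z=1$. Following \cite{HJLW26}, an \emph{$(r,L)$-instance} is a set covered by $L$ balls of radius $r$. The coreset size is governed by the number of bits needed to describe the distances from one center to such an instance, to precision $\gamma r$, when the center is at distance about $Rr$.

\paragraph{Entropy without dimension reduction.} In Euclidean space, terminal embeddings bound this number by $\tilde O((R/\gamma)^2)$. We use instead that $\|x-c\|_p^p$ is a sum over coordinates. Given random signs on the data, the center can correlate only weakly with them within one coordinate. A union bound over all coordinates would bring back the dimension. We avoid it by letting some coordinates fail and charging each failure to the mass that the data place on that coordinate. What remains is a deterministic inequality between mixed norms, which yields $\tilde O((R/\gamma)^q)$ bits. The argument works for any low-dimensional factors.

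\paragraph{The dependence on the number of balls.} Tight bounds need a finer count. Describing the distances to the $L$ anchors takes $\tilde O(L)$ bits. For $p\ge2$, we show that the variation inside the balls adds only $\tilde O(L^{1-2/p}\gamma^{-2}+\gamma^{-p})$ bits. The last term is responsible for the summand $k\eps^{-p}$ in Theorem~\ref{thm:lp}.

\paragraph{Handling outliers.} From \cite{HLW26} we take the dual formula \eqref{eq:dual}, the use of multiplicative slack at the threshold, and the idea of keeping small clusters so that few clusters can be mostly discarded. The difficulty is that discarded points do not pay for the variance they might cause. We approximate all distances \emph{from above} and round values near the threshold up to it. Then discarded points never enter the chain, and no separate localization argument is needed.

\paragraph{Lower bound.} We adapt the grid of rows and columns from \cite{HLW24,HHLX26,HLW26}. In $\ell_q$, a center at distance $R$ can switch $R^q$ rows on or off independently, compared with $R^2$ in Euclidean space. The cells of the grid are subsets of the Boolean cube, following \cite{LWW21,HLW26}. We take a Sidon set, which reduces their analysis to a fourth-moment bound.

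\section{A Coreset Construction from Entropy Bounds}\label{sec:alg}

\subsection{The halving algorithm}

\begin{definition}[Entropy]\label{def:entropy}
Let $\cE(L,R,\gamma)\ge1$ be defined for $L,R\ge1$ and $0<\gamma\le1$, and be non-increasing in $\gamma$. We say that $M$ has \emph{entropy} $\cE$ if the following holds whenever $n\ge\max\{2,L,R,1/\gamma\}$. For every set $Y\subseteq\bigcup_{i\le L}B(a_i,r)$ of at most $n$ points, the vectors
\[
\big(\min\{\dist(x,c),2Rr\}\big)_{x\in Y},\qquad c\text{ admissible},
\]
have a $\gamma r$-cover of size $\exp(\cE(L,R,\gamma)\log^{O(1)}n)$. Here $c\in M$ is \emph{admissible} if $R<4$, or if $\dist(c,a_i)\ge Rr/2$ for all $i$.
\end{definition}

Algorithm~\ref{alg} is a weighted version of random halving (see, e.g., \cite{Mat95}). It preserves the weight of every cluster exactly.

\begin{algorithm}[ht]
\caption{$\mathrm{Halve}(w,A)$}\label{alg}
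\begin{algorithmic}[1]
\REQUIRE Weights $w$ on clusters $X_i$ with anchors $A$, supported on $n$ points
\STATE $\Phi\gets\cost(w,A)$
\STATE call a support point $x\in X_i$ \emph{light} if $w(x)\dist(x,a_i)^z\le4\Phi/n$ and $w(x)\le4k\,w(X_i)/n$
\STATE pair the light points of each cluster arbitrarily, leaving at most one unpaired
\FOR{each pair $e=\{x,y\}$}
\STATE move weight $w_e=\min\{w(x),w(y)\}$ from $x$ to $y$ or from $y$ to $x$, by an independent fair coin
\ENDFOR
\RETURN the new weights $w'$
\end{algorithmic}
\end{algorithm}

For an integer $1\le b\le k$, define
\[
\cS_b(\delta)=k\delta^{-2}\max\ R^{z-2}\gamma^2\Big(\cE(b,R,\gamma)+\min\Big\{1,\frac{k}{LR^z}\Big\}\,\cE(L,R,\gamma)\Big),
\]
where the maximum is over $1\le L\le k$, $1\le R\le1/\delta$ and $\delta R\le\gamma\le1$. Note that $\cS_b(\delta)\ge k\delta^{-2}$.

\begin{lemma}[Performance of one round]\label{lem:round}
Suppose that $M$ has entropy $\cE$ and that every cluster has weight at least $2m/b$. Let $\delta\le1/2$ be a power of two with $n\ge\cS_b(\delta)\log^{c_0}n$, where $c_0$ is a large constant. Then with probability at least $1-1/n$, for all real $t\in[0,m]$ and all $C$ with $|C|\le k$,
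\[
\big|\cost^{(t)}(w',C)-\cost^{(t)}(w,C)\big|\lesssim\delta\big(\cost^{(t)}(w,C)+\Phi\big).
\]
\end{lemma}

The proof is in Section~\ref{sec:round}. Iterating the lemma gives the following theorem.

\begin{theorem}[Coresets from entropy]\label{thm:master}
Suppose that $M$ has entropy $\cE$ and that $\cS_b(\delta)\le s\cdot(\eps/\delta)^\kappa$ for all $\delta\le\eps$, where $\kappa$ is a constant. Then every dataset in $M$ has an $(\eps,m)$-robust coreset of size $O(km/b)+\tilde O(s)$.
\end{theorem}

\begin{proof}
Assume that $\eps\le1/2$ is a power of two. Keep $O$ and all clusters with fewer than $2m/b$ points. These are $O(km/b)$ points. Apply Algorithm~\ref{alg} repeatedly to the other clusters until the support size drops below a suitable $n_0=\tilde O(s)$.

In a round with support size $n$, each of the two conditions in Line~2 fails for at most $n/4$ points. Since $n\ge4k$, there are at least $n/8$ pairs. Each pair loses a point with probability at least $1/2$. So the support shrinks by a factor $31/32$, except with probability $e^{-\Omega(n)}$.

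Apply Lemma~\ref{lem:round} to this round with the least power of two $\delta_n$ satisfying $s(\eps/\delta_n)^\kappa\log^{c_0}n\le n$. The sizes decrease geometrically. Hence $\sum\delta_n=O(\eps)$, the failure probabilities sum to at most $0.1$, and the rounds take $O(|X|)$ time in total. The query $C=A$, $t=0$ shows that $\Phi$ changes by a factor $1\pm O(\delta_n)$ per round. So the total error on the halved clusters is $O(\eps)$ times their robust cost, plus $O(\eps)\cost(X\setminus O,A)$.

The robust cost of a disjoint union is the minimum, over all ways to split $t$, of the sum of the robust costs. The same error bound therefore holds after adding back the kept points. Finally, $\cost(X\setminus O,A)\lesssim\cost^{(t)}(X,C)$ for every query of the original problem. Rescaling $\eps$ finishes the proof.
\end{proof}

\subsection{Two entropy bounds}

The following lemmata are proved in Section~\ref{sec:entropy}.

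\begin{lemma}[Entropy of sums]\label{lem:global}
The spaces of Theorem~\ref{thm:sum} have entropy $d(R/\gamma)^q$.
\end{lemma}

\begin{lemma}[Refined entropy of $\ell_p$]\label{lem:refined}
With $q=\max\{p,2\}$, the space $\ell_p$ has entropy
$L+L^{1-2/q}\gamma^{-2}+R^{2-\min\{p,2\}}\gamma^{-q}$.
\end{lemma}

\begin{remark}
Doubling dimension $d$ gives entropy $d$, by taking nets. VC dimension $d$ gives entropy $dR/\gamma$, by recording $O(R/\gamma)$ balls around the center. For $z=1$ and $b=k$, Theorem~\ref{thm:master} thus also recovers the two bounds $O(m)+\tilde O(kd\eps^{-2})$ of \cite{HJLW26}.
\end{remark}

\section{Proofs of Main Theorems: Upper Bounds}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Both $R$ and $R/\gamma$ are at most $1/\delta$. So Lemma~\ref{lem:global} gives
$R^{z-2}\gamma^2\cE=dR^z(R/\gamma)^{q-2}\le d\delta^{2-q-z}$. Apply Theorem~\ref{thm:master} with $b=k$ and $s=2kd\eps^{-q-z}$.
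\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(i)]
If $\rho=1/\eps$, apply Theorem~\ref{thm:sum} with $G(u)=u^p$. Otherwise let $\cE$ be the minimum of the bounds in Lemmata~\ref{lem:global} and~\ref{lem:refined}. Both $\gamma^2\min\{L,(R/\gamma)^q\}$ and $L^{1-2/q}$ are at most $\min\{L,R^2L^{1-2/q}\}$. Since $z\le\min\{p,2\}$ and $\gamma\ge\delta$, we get for every $\lambda\in[0,1]$ that
\[
R^{z-2}\gamma^2\cE(L,R,\gamma)\lesssim R^{z-2+2\lambda}L^{1-2\lambda/q}+\delta^{2-q}.
\]
For $\lambda=1-z/2$ the first term equals $L^{(q+z-2)/q}$. For $\lambda=q/(q+z)$ it equals $(LR^z)^\nu$, where $\nu=\frac{q+z-2}{q+z}$, and $\min\{1,k/(LR^z)\}\cdot(LR^z)^\nu\le k^\nu$. Therefore
\[
\cS_b(\delta)\lesssim k\delta^{-q}+k\delta^{-2}\big(k^\nu+b^{(q+z-2)/q}\big).
\]
Take $b=\min\{k,\lceil\rho^q\rceil\}$. Then Theorem~\ref{thm:master} applies with $s=O(Q)$ and $\kappa=q$. Moreover $m\le\eps^{-2}\rho^{2q+z-2}$, so $km/b\le m+km/\rho^q\le m+Q$.
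\end{proof}

\section{Proof of Lemma~\ref{lem:round}: Performance of One Round}\label{sec:round}

For the analysis, split the heavier point of each pair into two copies so that both endpoints of $e$ have weight $w_e$. The remaining copy is unpaired. For every function $\phi$ on the resulting points,
\begin{equation}\label{eq:rad}
\sum_x(w'(x)-w(x))\phi(x)=\sum_e\sigma_ew_e\big(\phi(x_e)-\phi(y_e)\big)
\end{equation}
with independent signs $\sigma_e$. Also $w'\le2w$. The assumption on $n$ gives $\delta\ge1/n$ and $k\le n$.

Let $a_e$ be the anchor of $e$, and let $r_e$ be the least power of two such that $B(a_e,r_e)$ contains both endpoints. Put $r(x)=r_e$ for the endpoints of $e$, and $r(x)=0$ for unpaired points. For a pair in $X_i$,
\begin{equation}\label{eq:light}
w_er_e^z\lesssim\frac\Phi n,\qquad w_e\le\frac{4k}{n}w(X_i),\qquad\text{and moreover}\qquad\sum_xw(x)r(x)^z\lesssim\Phi .
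\end{equation}

A \emph{query} consists of $C$, $t$ and a threshold $\theta$ that is an integer power of $1+1/n$. For a query, write $f=\dist(\cdot,C)$ and $\Psi=\cost^{(t)}(w,C)+\Phi$.

\subsection{Grouping the pairs}

Let $R_e\ge1$ be the least power of two with $f(a_e)\le R_er_e$. Each endpoint $x$ of $e$ satisfies
\begin{equation}\label{eq:scale}
f(x)\le2R_er_e,\qquad\text{and}\qquad f(x)\ge R_er_e/4\quad\text{if }R_e\ge4 .
\end{equation}
Call $e$ \emph{trivial} if $r_e>n\theta$ or $R_e>1/\delta$.

Fix an optimal removal for $\cost^{(t)}(w,C)$. A cluster is \emph{bad} if it loses more than half its weight, and \emph{good} otherwise. There are at most $b$ bad clusters. They form one class, with parameter $L=b$. The triangle inequality, applied to the retained points, gives $\sum_{\text{good}}w(X_i)f(a_i)^z\lesssim\Psi$. Sort the good clusters by decreasing $w(X_i)f(a_i)^z$. For each power of two $L\le k$, those of ranks $L,\dots,2L-1$ form a class with parameter $L$. They satisfy $w(X_i)f(a_i)^z\lesssim\Psi/L$.

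A \emph{group} consists of the nontrivial pairs in one class that have a common value $R_e=R$. There are $O(\log^2n)$ groups. When $R\ge2$ we have $r_e<2f(a_e)/R$. So \eqref{eq:light} gives
\begin{equation}\label{eq:unit}
w_er_e^z\lesssim\frac\Psi n\ \text{ in every group},\qquad
w_er_e^z\lesssim\frac\Psi n\min\Big\{1,\frac k{LR^z}\Big\}\ \text{ in groups of good clusters}.
\end{equation}
A group takes from each cluster the pairs whose radii lie in some interval. Hence only $n^{O(k)}$ sets of pairs occur as groups, over all queries.

\begin{lemma}[Approximation from above]\label{lem:net}
Fix a set of pairs, parameters $L,R$, and $\gamma\in[\delta R,1]$. There is a family of $\exp(k\,\cE(L,R,\gamma)\log^{O(1)}n)$ functions on the endpoints with the following property. Whenever the set is a group with these parameters, some member $f_\gamma$ satisfies $f\le f_\gamma\le f+2\gamma r$ pointwise.
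\end{lemma}

\begin{proof}
By \eqref{eq:scale}, $f$ is the minimum of the functions $\min\{\dist(\cdot,c),2Rr(\cdot)\}$ over $c\in C$. It suffices to approximate each of them within $\gamma r$, take the minimum, and add $\gamma r$.

Let $a$ be the anchor nearest to $c$ and let $u=\dist(c,a)$. If $r_e\le u/(3R)$, the function equals $2Rr_e$ on $e$. If $r_e\ge nu$, we may replace $c$ by $a$. Only $O(\log n)$ values of $r_e$ remain. For each of them the corresponding endpoints form an $(r_e,L)$-instance. The center $c$ is admissible for it by the definition of $R_e$, so Definition~\ref{def:entropy} supplies a cover. There are $n^{O(1)}$ choices for $a$ and for the range of remaining radii.
\end{proof}

\subsection{The chaining argument}

On a group, define for $\gamma=1,\frac12,\dots,\delta R$
\[
g_\gamma(x)=\begin{cases}f_\gamma(x)&\text{if }f_\gamma(x)\le\theta-2\gamma r(x),\\ \theta&\text{otherwise.}\end{cases}
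\]
Then $\min\{f,\theta\}\le g_\gamma\le\min\{f+4\gamma r,\theta\}$. If $g_{2\gamma}(x)<\theta$, then $f_\gamma(x)\le f_{2\gamma}(x)+2\gamma r(x)\le\theta-2\gamma r(x)$, so $g_\gamma(x)<\theta$ as well.

Now define a function $g$ on all points. On each group let $g=g_{\delta R}$. On both endpoints of a trivial pair, let $g=\theta$ if $r_e>n\theta$, and $g=\min\{f(a_e)+r_e,\theta\}$ otherwise. On unpaired points let $g=\min\{f,\theta\}$. By \eqref{eq:scale}, in all cases
\begin{equation}\label{eq:g}
\min\{f,\theta\}\le g\le\theta\qquad\text{and}\qquad g^z\le f^z+O(\delta)(f^z+r^z).
\end{equation}
Call a nontrivial pair \emph{live} if $g<\theta$ at one of its endpoints, and let $J=\sum_{e\text{ live}}w_e(R_er_e)^z$.

\begin{lemma}[Chaining error]\label{lem:chain}
With probability at least $1-1/n$, every query satisfies
\[
\Big|\sum_x(w'(x)-w(x))g(x)^z\Big|\le4^{-z}\delta\,(\Psi+J).
\]
\end{lemma}

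\begin{proof}
Trivial pairs contribute zero to \eqref{eq:rad}. On a group let $v^\gamma_e=w_e(g_\gamma(x_e)^z-g_\gamma(y_e)^z)$, and set $v^2=0$. The group contributes $\sum_\gamma\langle\sigma,v^\gamma-v^{2\gamma}\rangle$.

We count the vectors $v^\gamma-v^{2\gamma}$ for given $L,R,\gamma$. Each is determined by the group, $f_\gamma$, $f_{2\gamma}$ and $\theta$. A nontrivial pair has $\theta\ge r_e/n$, and the threshold has no effect on it when $\theta>6nr_e$. So only $n^{O(1)}$ thresholds need to be distinguished. By Lemma~\ref{lem:net}, Hoeffding's inequality and a union bound, with probability at least $1-1/n$ all these vectors satisfy
\[
\langle\sigma,v^\gamma-v^{2\gamma}\rangle^2\le\|v^\gamma-v^{2\gamma}\|_2^2\cdot k\,\cE(L,R,\gamma)\log^{O(1)}n .
\]
Each entry of $v^\gamma-v^{2\gamma}$ is $O(w_e\gamma r_e(Rr_e)^{z-1})$. For $\gamma=1$ this uses $|f(x_e)-f(y_e)|\le2r_e$. The entry vanishes unless $e$ is live, because $g=\theta$ forces $g_\gamma=\theta$ at all levels. Hence
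\[
\|v^\gamma-v^{2\gamma}\|_2^2\lesssim R^{z-2}\gamma^2\cdot\max_e(w_er_e^z)\cdot J .
\]
By \eqref{eq:unit} and the definition of $\cS_b$, each term is at most $\delta\sqrt{\Psi J\,\cS_b(\delta)/n}\,\log^{O(1)}n$ in absolute value. There are $O(\log^3n)$ terms, so the claim follows when $c_0$ is large.
\end{proof}

\subsection{From thresholds to robust costs}

Assume the event of Lemma~\ref{lem:chain}, and fix $C$ and $t$.

\paragraph{Lower bound on the new cost.} We may assume $\cost^{(t)}(w,C)>0$. Let $\theta$ be the largest retained distance for $w$, rounded down to a power of $1+1/n$. Points with $f<\theta$ are fully retained, so $\sum_{f<\theta}w\,(f^z+r^z)\lesssim\Psi$. A live pair has such an endpoint, so \eqref{eq:scale} gives $J\lesssim\Psi$. Also $g=\min\{f,\theta\}$ wherever $f\ge\theta$. Using \eqref{eq:g}, $w'\le2w$ and Lemma~\ref{lem:chain},
\[
\sum w'\min\{f,\theta\}^z\ge\sum w'g^z-O(\delta)\Psi\ge\sum w\min\{f,\theta\}^z-O(\delta)\Psi .
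\]
Subtract $t\theta^z$ and apply \eqref{eq:dual} with the observation after it. This gives $\cost^{(t)}(w',C)\ge\cost^{(t)}(w,C)-O(\delta)\Psi$.

\paragraph{Upper bound on the new cost.} We may assume $\cost^{(t)}(w',C)>0$, and we now choose $\theta$ in the same way for $w'$. This time $J$ need not be $O(\Psi)$, so we absorb it pointwise. Pairs with $R_e\le2$ contribute $O(\Phi)$ to $J$. A live pair with $R_e\ge4$ has an endpoint $x$ with
\[
R_er_e/4\le f(x)\le g(x)\le\theta-2\delta R_er_e .
\]
Its share $4^{-z}\delta(R_er_e)^z$ of the error is therefore at most $\theta^z-g(x)^z$, and also at most $\delta f(x)^z$. Put $\phi=f^z+c_1\delta(f^z+r^z)$ for a large constant $c_1$. Then \eqref{eq:g} and Lemma~\ref{lem:chain} give
\[
\sum w'\min\{f,\theta\}^z\le\sum wg^z+4^{-z}\delta(\Psi+J)\le\sum w\min\{\phi,\theta^z\}+O(\delta)\Psi .
\]
Subtracting $t\theta^z$ and applying \eqref{eq:dual} again,
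\[
(1+1/n)^{-z}\cost^{(t)}(w',C)\le\trim_t(w,\phi)+O(\delta)\Psi\le\cost^{(t)}(w,C)+O(\delta)\Psi .
\]
This proves Lemma~\ref{lem:round}.\qed

\section{Proof of Lemmata~\ref{lem:global} and~\ref{lem:refined}: Entropy Bounds}\label{sec:entropy}

We construct covers by describing each center with few bits. In this section $\tilde O$ also hides powers of $\log n$.

\subsection{Shattering in product spaces}

Let $M$ be as in Theorem~\ref{thm:sum}, fix $o\in M$, and abbreviate $\dist_l(x_l,y_l)$ to $\dist_l(x,y)$. For $x,c\in B(o,1)$ and $\lambda\in[1/8,4]$, put
\[
\Delta_l(x,\lambda;c)=G\Big(\frac{\dist_l(x,c)}\lambda\Big)-G\Big(\frac{\dist_l(x,o)}\lambda\Big)-G\Big(\frac{\dist_l(o,c)}\lambda\Big).
\]
By convexity and the growth condition, $G$ has Lipschitz constant at most $qG(u)/u$ on $[0,u]$. Let $\alpha\le\beta$ be the two numbers $\dist_l(x,o)$ and $\dist_l(o,c)$. Then $|\dist_l(x,c)-\beta|\le\alpha$ and $G(\alpha)\le(\alpha/\beta)G(\beta)$, so
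\begin{equation}\label{eq:Delta}
|\Delta_l(x,\lambda;c)|\lesssim\frac\alpha\beta\,G(\beta)\le G(\alpha)^{1/q}G(\beta)^{1-1/q}.
\end{equation}
A \emph{probe} is a triple $\pi=(x,x',\lambda)$ with $x,x'\in B(o,1)$ and $\lambda\in[1/8,4]$. Set $h_l(\pi;c)=\Delta_l(x,\lambda;c)-\Delta_l(x',\lambda;c)$ and $h=\sum_lh_l$. Note that $|h|=O(1)$.

\begin{lemma}[Product principle]\label{lem:product}
Let $N$ be sufficiently large, $\eta\ge1/N$, $s\ge2$ and $s'=s/(s-1)$. Suppose that $1\le D\le N$ probes are $\eta$-shattered by $\{h(\cdot\,;c):c\in B(o,1)\}$. Then, with norms taken over these probes,
\[
\eta D\lesssim(d\log N)^{1/s}\sup_{c\in B(o,1)}\ \sum_l\|h_l(\cdot\,;c)\|_{s'} .
\]
\end{lemma}

\begin{proof}
Shattering gives $\eta D\le\E\sup_c\sum_l\langle\sigma,h_l(\cdot\,;c)\rangle$. If $d\ge N$, H\"older's inequality finishes the proof, so assume $d<N$.

Let $u_l$ be the largest value of $\dist_l(x,o)$ over the points occurring in the probes, and let $\mu_l=G(u_l)$. Then $\sum_l\mu_l\le2N$. Coordinates with $u_l=0$ have $h_l=0$ and are ignored. Call $c_l$ \emph{remote} if $\dist_l(o,c)>N^3u_l$. In that case \eqref{eq:Delta} gives $|h_l|\lesssim N^{-3}G(\dist_l(o,c))$. So all remote coordinates of $c$ together contribute $O(N^{-2})$.

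If $c_l$ is not remote, then $|h_l|\lesssim N^{3q}\mu_l$. Moreover, $h_l$ depends on $c_l$ only through its distances to at most $2N+1$ points, with Lipschitz constant $O(N^{3q}\mu_l/u_l)$. Apply Fact~\ref{fact:factor} with a suitable power of $N$. It shows that these vectors $h_l(\cdot\,;c)$ have a $(\mu_l/N^5)$-cover of size $N^{O(d)}$.

By Fact~\ref{fact:tail} with $J=O(d\log N)$, with probability at least $1-N^{-3q-4}$ every $v$ in this cover satisfies $\langle\sigma,v\rangle\le3J^{1/s}\|v\|_{s'}$. On this event, every non-remote $c_l$ satisfies
\[
\langle\sigma,h_l(\cdot\,;c)\rangle\le3J^{1/s}\|h_l(\cdot\,;c)\|_{s'}+O(\mu_l/N^3).
\]
If the event fails, the left side is still $O(N^{3q+1}\mu_l)$. The expected contribution of all failing coordinates is thus $O(N^{-3}\sum_l\mu_l)=O(N^{-2})$. The additive errors sum to $O(N^{-2})$, which is negligible because $\eta D\ge1/N$.
\end{proof}

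We will use two elementary inequalities. Let $U_1,\dots,U_D$ and $V$ be nonnegative vectors in $\ell_q$ with $\|U_j\|_q\le1$. Let $q'=q/(q-1)$ and $q'\le s'\le q$. Then
\begin{equation}\label{eq:mixed}
\Big\|\Big(\sum_jU_j^{s'}\Big)^{1/s'}\Big\|_q\le D^{1/s'},
\qquad
\sum_lV_l\Big(\sum_jU_{jl}^{(q-1)s'}\Big)^{1/s'}\le\|V\|_q\,D^{1/q'} .
\end{equation}
The first is the triangle inequality in $\ell_{q/s'}$. For the second, bound the inner $\ell_{s'}$ norm by the $\ell_{q'}$ norm and apply H\"older's inequality.

\subsection{Proof of Lemma~\ref{lem:global}: Sums of metric spaces}

\paragraph{One scale.} Fix at most $n$ points $x\in B(o,1)$ and a small $\eta\ge n^{-O(1)}$. We claim that $\tilde O(d\eta^{-q})$ bits about $c\in B(o,1)$ determine, within $O(\eta)$, every distance $\dist(x,c)$ that lies in $[1/4,2]$.

Take the probes $(x,o,\lambda)$, where $\lambda$ ranges over the multiples of $\eta$ in $[1/8,4]$. For them $h_l=\Delta_l(x,\lambda;c)$. The vectors with entries $U_l=G(\dist_l(x,o))^{1/q}$ and $V_l=G(\dist_l(o,c))^{1/q}$ lie in the unit ball of $\ell_q$. By \eqref{eq:Delta},
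\[
|h_l|\lesssim U_lV_l^{q-1}+U_l^{q-1}V_l .
\]
So \eqref{eq:mixed} and H\"older's inequality give $\sum_l\|h_l\|_{q'}\lesssim D^{1/q'}$ for any $D$ probes. By Lemma~\ref{lem:product} with $s=q$ and $N=n^{O(1)}$, an $\eta$-shattered set has size $O(d\eta^{-q}\log n)$. By Fact~\ref{fact:abch}, $\tilde O(d\eta^{-q})$ bits determine $h$ on all probes within $O(\eta)$.

Another $\tilde O(1/\eta)$ bits record $\sum_lG(\dist_l(o,c)/\lambda)$ within $\eta$ for each $\lambda$. We then know $F(x,\lambda)=\sum_lG(\dist_l(x,c)/\lambda)$ within $O(\eta)$. By convexity, $F(x,\lambda)\ge\dist(x,c)/\lambda$ when $\lambda\le\dist(x,c)$, and the reverse inequality holds when $\lambda\ge\dist(x,c)$. Locating where $F$ crosses $1$ proves the claim.

\paragraph{All scales.} In Definition~\ref{def:entropy}, normalize $r=1$. Record the point $o\in Y$ nearest to $c$, and let $u=\dist(o,c)$. If $u\ge2R$, the vector to be approximated is constant. If $u\le\gamma$, use the vector of $o$. Otherwise record $\lceil\log_2u\rceil$.

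Every $x\in Y$ has $\dist(x,c)\ge\max\{u,\dist(x,o)/2\}$. In particular its entry is $2R$ if $\dist(x,o)>4R$. For any other $x$, let $T$ be the least power of two with $T\ge\max\{u,\dist(x,o)\}$. Then $x,c\in B(o,T)$ and $\dist(x,c)\in[T/4,2T]$. There are $O(\log n)$ values of $T$, all at most $8R$. For each, rescale by $T$ and apply the claim with $\eta$ a small multiple of $\gamma/R$.\qed

\subsection{Proof of Lemma~\ref{lem:refined}: The space $\ell_p$}

Normalize $r=1$ and write $\|\cdot\|$ for the $\ell_p$ norm. For $R<4$ the lemma follows from Lemma~\ref{lem:global}, so let $R\ge4$. If no anchor is within $3R$ of $c$, the vector is constant. Otherwise record one such anchor and make it the origin. Balls whose anchors have norm more than $6R$ have all entries equal to $2R$, and we discard them.

Write each remaining point as $x=a+u$, where $a$ is its anchor and $\|u\|\le1$. Then
\[
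\|x-c\|^p=\|a-c\|^p+\|x\|^p-\|a\|^p+\sum_lh_l,\qquad
h_l=|x_l-c_l|^p-|x_l|^p-|a_l-c_l|^p+|a_l|^p .
\]
Admissibility gives $\|x-c\|\ge R/4$. So it suffices to know the right side within a small multiple of $\gamma R^{p-1}$. The numbers $\|a-c\|^p$ take $\tilde O(L)$ bits. After scaling by $1/(7R)$, the last sum is the function $h$ at the probe $(x,a,1)$. By Fact~\ref{fact:abch} it remains to bound the size $D$ of a set shattered at this precision. By homogeneity, Lemma~\ref{lem:product} with $s=2$ gives
\begin{equation}\label{eq:D}
\gamma R^{p-1}D\lesssim\sqrt{\log n}\ \sup_{\|c\|\le7R}\ \sum_l\|h_l\|_2 .
\end{equation}

\paragraph{The case $p\le2$.} The quantity $h_l$ is a second difference of $y\mapsto|y|^p$ with steps $u_l$ and $-c_l$. Over an interval of length $\alpha$, the derivative of this function changes by $O(\alpha^{p-1})$. So $|h_l|\lesssim|c_l||u_l|^{p-1}$ and $|h_l|\lesssim|u_l||c_l|^{p-1}$, and hence $|h_l|\lesssim|u_lc_l|^{p/2}$. By Cauchy--Schwarz, $\sum_l\|h_l\|_2\lesssim R^{p/2}\sqrt D$. Then \eqref{eq:D} gives $D=\tilde O(R^{2-p}\gamma^{-2})$.

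\paragraph{The case $p>2$.} Bounding the second derivative gives
\[
|h_l|\lesssim|c_l|^{p-1}|u_l|+|c_l||u_l|^{p-1}+|c_l||u_l||a_l|^{p-2}.
\]
By \eqref{eq:mixed} with $s'=2$, the first two terms contribute $O(R^{p-1}\sqrt D)$ and $O(RD^{1-1/p})$ to $\sum_l\|h_l\|_2$.

For the third term, let $D_i$ of the shattered points have anchor $a_i$. Put $y_{il}=|a_{il}|^{p-2}(\sum u_l^2)^{1/2}$, where the sum is over these points. Let $p'=p/(p-1)$, so that $\frac1{p'}=\frac{p-2}p+\frac1p$. H\"older's inequality and \eqref{eq:mixed} give $\|y_i\|_{p'}\le\|a_i\|^{p-2}\sqrt{D_i}$. Since $p'\le2$,
\[
\sum_l|c_l|\Big(\sum_iy_{il}^2\Big)^{1/2}\le\|c\|\Big(\sum_i\|y_i\|_{p'}^{p'}\Big)^{1/p'}
\lesssim R^{p-1}\Big(\sum_iD_i^{p'/2}\Big)^{1/p'}\le R^{p-1}L^{\frac12-\frac1p}\sqrt D .
\]
Now \eqref{eq:D} and $R\le R^{p-1}$ give $D=\tilde O(L^{1-2/p}\gamma^{-2}+\gamma^{-p})$.\qed

\section{Proof of Theorems~\ref{thm:lp}(ii) and~\ref{thm:limits}: Size Lower Bounds}\label{sec:lb}

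By Dvoretzky's theorem \cite{Dvo61}, every finite-dimensional Euclidean space embeds into some $\ell_p^N$ with distortion arbitrarily close to $1$. The same therefore holds for $\ell_q^n\oplus_q\ell_2^{n'}$, whose norm is $(\|x\|_q^q+\|y\|_2^q)^{1/q}$. Indeed, either $q=p$ or this space is Euclidean. So we may prove Theorem~\ref{thm:lp}(ii) in this space, at the price of doubling $\eps$. We treat the three summands separately.

\subsection{The terms $m$ and $k\eps^{-q}$}

Take $m+1$ distinct points and $t=m$. A center outside $X$ has positive cost, so a coreset has total weight more than $m$. A center at $x\in X$ has cost zero, so the weight outside $x$ is at most $m$. Hence the coreset contains every point (cf.\ \cite{HJLW23}).

Next, as in \cite{CLSS22}, take $2kN$ standard basis vectors of $\ell_q$. Suppose that a coreset has at most $kN$ points. Split $X$ into halves $X'$ and $X''$ with the coreset inside $X'$. For either half, divide it into $k$ sets $I$ of size $N$ and take the centers $N^{-1/q}\mathbf 1_I$. The $q$-th power of the distance to these centers is at most $2-N^{-1/q}$ on that half, and exactly $2$ on the other. By symmetry the two center sets have the same cost on $X$. On the coreset their costs differ by a factor $1+\Omega(N^{-1/q})$. This is impossible when $N$ is a small multiple of $\eps^{-q}$.

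\subsection{The term $k\eps^{-2}\rho^{q+z-2}$}

If $\rho=O(1)$, this term is $O(k\eps^{-q})$. If $\rho^q>k$, then $\rho^{2q+z-2}\le m\eps^2$, so the term is at most $m$. We may thus assume that $\rho$ is large and $\rho^q\le k$.

\paragraph{Parameters.} Fix a small constant $c_2$, and let $R$ be a sufficiently small constant multiple of $\rho$. Put
\[
K=\lfloor k/3\rfloor,\qquad L=\lfloor R^q\rfloor\le K,\qquad W=L\lfloor R^z\rfloor,\qquad\Lambda=4qR .
\]
Let $\beta\ge2$ be the largest even integer such that $N=2^{\beta/2}$ satisfies $\sqrt N\beta^2\le c_2/(\eps R)$. Then $N\le(\eps R)^{-2}$ and $N\gtrsim(\eps R)^{-2}/\log^4(1/\eps)$. By the definition of $\rho$,
\begin{equation}\label{eq:cases}
W\le K\qquad\text{or}\qquad LWN\le m .
\end{equation}
We show that every coreset of the instance below has more than $KWN/8$ points, which is the required bound.

\paragraph{The instance.} Let $\Gamma=\{(u,u^3):u\in\mathbb F_N\}$, viewed as a subset of $\mathbb F_2^\beta$. No four distinct elements of $\Gamma$ sum to zero, because $u_1+u_2\neq0$ and $u_1^3+u_2^3$ determine $\{u_1,u_2\}$. For $l\in[W]$ and $y\in\mathbb F_2^\beta$, let $\xi_{ly}$ be the unit vector
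\[
\Big(\tfrac{\sqrt3}2,\ \tfrac{(-1)^{y_1}}{2\sqrt\beta},\dots,\tfrac{(-1)^{y_\beta}}{2\sqrt\beta}\Big)
\]
in the $l$-th of $W$ orthogonal copies of $\R^{\beta+1}$. Let $e_0,\dots,e_K$ be the basis of $\ell_q^{K+1}$. The dataset consists of
\[
x_{ily}=(\Lambda e_i,\ \xi_{ly}),\qquad i\in[K],\ l\in[W],\ y\in\Gamma .
\]
We call $i$ the \emph{row}, $l$ the \emph{column} and $(i,l)$ the \emph{cell} of the point.

\paragraph{The centers.} The \emph{row center} $(\Lambda e_i,0)$ is at distance $1$ from row $i$. For a set $I$ of at most $L$ rows, a column $l$ and $v\in\mathbb F_2^\beta$, define
\[
c_{I,l,v}=\big(\mathbf 1_I+(L-|I|)^{1/q}e_0,\ R\,\xi_{lv}\big).
\]
Put $B=L-1+(\Lambda-1)^q$, $\chi(j)=((R-1)^2+Rj/\beta)^{q/2}$ and $H(j)=(B+\chi(j))^{z/q}$. For $0\le j\le2\beta$ we have $H(j)=\Theta(R^z)$ and $H(j+1)-H(j)=\Theta(R^{z-1}/\beta)$. Write $|\cdot|$ for Hamming weight. Direct computation gives
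\begin{equation}\label{eq:switch}
\dist(x_{ily},c_{I,l,v})^z=H(|y+v|)\quad\text{for }i\in I .
\end{equation}
Every other data point has cost at least $H(2\beta)$ to this center. For another column in a row of $I$ this is an equality. For a row outside $I$, the first summand contributes $L+\Lambda^q\ge B+\Lambda^{q-1}$ to the $q$-th power of the distance, and $\Lambda^{q-1}\ge2q(2R)^{q-1}\ge\chi(2\beta)-\chi(0)$.

For large $R$ and $0\le s\le2\beta$ we have $\Lambda^q+1\le B+\chi(s)\le2\Lambda^q$. So some multiple $c_s^*$ of $e_0$ has cost exactly $H(s)\ge R^z$ to every data point. No point is closer than this to the center of another row.

\begin{lemma}[Error in one cell]\label{lem:cell}
Let $w$ be a weighting of $\Gamma$ supported on at most $N/2$ points, and define
\[
E_s(v)=\sum_{y\in\Gamma}(w(y)-1)\max\{H(s)-H(|y+v|),0\}.
\]
For uniform $v\in\mathbb F_2^\beta$ and $s\in\{1,\dots,\beta+1\}$, we have $\E|E_s(v)|\gtrsim R^{z-1}\sqrt N/\beta^2$.
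\end{lemma}

\begin{proof}
Let $\alpha_y=w(y)-1$, so $\|\alpha\|_2^2\ge N/2$. With $\mathrm i=\sqrt{-1}$, consider
\[
Z(v)=\sum_y\alpha_y\,\mathrm i^{|y+v|}=\mathrm i^{|v|}\sum_y\alpha_y\,\mathrm i^{|y|}(-1)^{y\cdot v}.
\]
Orthogonality gives $\E|Z|^2=\|\alpha\|_2^2$. Four elements of $\Gamma$ sum to zero only if they are equal in pairs, so $\E|Z|^4\le3\|\alpha\|_2^4$. By H\"older's inequality, $\E|Z|\ge\|\alpha\|_2/\sqrt3$.

Let $P_s=\sum_{|y+v|\le s}\alpha_y$. Summation by parts gives $|Z|\le2\sum_{s=0}^\beta|P_s|$. Also $E_0=0$ and $E_{s+1}-E_s=(H(s+1)-H(s))P_s$. Hence $|Z|\lesssim\beta R^{1-z}\sum_{s=1}^{\beta+1}|E_s|$, and the lemma follows.
\end{proof}

\paragraph{Two queries.} Suppose that a coreset $S$ has at most $KWN/8$ points. Querying all row centers shows that its total weight is at most $2KWN$. Call a cell \emph{useful} if it has at most $N/2$ coreset points and weight at most $16N$. At least half of the cells are useful.

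Choose $\lceil K/W\rceil$ disjoint sets of $L$ rows, and call these rows \emph{far}. This is possible since $L\le K$ and $2L\le W$. A \emph{block} consists of the $L$ cells in one of these sets and one column. There are at least $K$ blocks, and we fix $K$ of them. By averaging over permutations of rows and columns, we may assume that at least half of their $LK$ cells are useful. Apply Lemma~\ref{lem:cell} to these cells and average over $(v,s)$. We obtain $v$, $s$ and a set of useful \emph{selected} cells in these blocks whose errors $E_s(v)$ have one sign and satisfy
\begin{equation}\label{eq:gap}
\Big|\sum_{\text{selected}}E_s(v)\Big|\gtrsim LK\,R^{z-1}\sqrt N/\beta^2 .
\end{equation}

Let $C_0$ consist of $c_s^*$ and the centers of the rows that are not far. Obtain $C_1$ by adding $c_{I,l,v}$ for each fixed block, where $l$ is its column and $I$ is its set of selected rows. Then $|C_1|\le2K+1\le k$. Under $C_0$, far points cost $H(s)$ and the other points cost $1$. Passing to $C_1$ changes only the costs in selected cells. By \eqref{eq:switch}, it lowers them by $\max\{H(s)-H(|y+v|),0\}$.

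\paragraph{The outliers.} Let $t$ be the number of far points minus $40LKN$, or $0$ if this is negative. If $W\le K$, there are at most $2LKN$ far points and $t=0$. Otherwise $t\le LWN\le m$ by \eqref{eq:cases}. Both robust costs on $X$ are $O(LKNR^z)$.

We claim that for $X$ and for $S$, under both $C_0$ and $C_1$, all removed weight has cost $H(s)$. For $X$ this is clear. For $S$, assume $t>0$ and let $T$ be its far weight minus $t$. The coreset guarantee at $C_0$ gives
\[
\max\{T,0\}\,H(s)+2KWN\ge20LKN\,H(s).
\]
Since $W\le LH(s)$, we get $T\ge18LKN$. This exceeds the weight of the selected cells, which proves the claim.

The removed weight therefore cancels when we compare $C_0$ with $C_1$:
\[
\big(\cost^{(t)}(S,C_0)-\cost^{(t)}(S,C_1)\big)-\big(\cost^{(t)}(X,C_0)-\cost^{(t)}(X,C_1)\big)=\sum_{\text{selected}}E_s(v).
\]
The left side is $O(\eps LKNR^z)$. With \eqref{eq:gap} this gives $\eps R\sqrt N\beta^2\gtrsim1$, which is false when $c_2$ is small. This completes the proof of Theorem~\ref{thm:lp}.\qed

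\subsection{Proof of Theorem~\ref{thm:limits}: Other norms}

Suppose that $G$ satisfies the $\Delta_2$ condition. Replacing $G$ by a tangent line beyond $G^{-1}(1)$ does not change the norm. Afterwards $uG'(u)\le G(2u)\le qG(u)$ for all $u>0$ and some constant $q\ge2$. Thus $G$ has growth $q$, and Theorem~\ref{thm:sum} applies.

For the negative statements it suffices to find, for every $n$, points $x_1,\dots,x_{2n}$ and a center $c_I$ for every $n$-subset $I$, with the following property. The distance $\|x_i-c_I\|$ takes one value for $i\in I$ and another for $i\notin I$, and their ratio is bounded away from $1$. Indeed, a weighted subset supported in $I$ gives noticeably different costs to $c_I$ and $c_{[2n]\setminus I}$, whose true costs are equal. So for a fixed small $\eps$, every coreset has more than $n$ points, even when $k=1$ and $m=0$.

\paragraph{Orlicz norms without $\Delta_2$.} The ratio $G(\sqrt2u)/G(u)$ is unbounded near $0$. Choose $u$ with $2(n+1)G(u)\le G(\sqrt2u)\le1$. Let $x_i$ equal $u$ on its own block of $\lceil1/G(\sqrt2u)\rceil$ coordinates and $0$ elsewhere, and let $c_I=-\sum_{i\in I}x_i$. The distance is at least $\sqrt2$ for $i\in I$ and at most $1$ otherwise.

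\paragraph{Schatten norms.} Work with matrices on $(\R^2)^{\otimes2n}$. Let $x_i$ act as $\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$ on factor $i$, and let $c_I$ act as $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ on the factors in $I$. If $i\in I$ they anticommute, so all singular values of $x_i-c_I$ equal $\sqrt2$. Otherwise half of the singular values are $2$ and half are $0$. The ratio of the two norms is $2^{1/2-1/p}\ne1$.

\paragraph{Nearly Euclidean norms.} Assume $\eta\le1$. Use one coordinate for each $i$ and one for each $I$, and define
\[
\|u\|=\max\Big\{\|u\|_2,\ \tfrac{1+\eta}{\sqrt2}\max_{I,\ i\in I}|u_i-u_I|\Big\}.
\]
This norm lies between $\|u\|_2$ and $(1+\eta)\|u\|_2$. For $x_i=e_i$ and $c_I=e_I$, the two distances are $(1+\eta)\sqrt2$ and $\sqrt2$.\qed

\end{document}
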